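\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\MIS}{\mathcal{I}_{\textup{max}}(G)}

\title{Short proofs of sublinear hitting set bounds for geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ have $n$ vertices and independence number $\alpha$, and let $h(G)$ be the least number of vertices needed to meet all its maximum independent sets. We give short proofs, with better constants, of the two general upper bounds on $h(G)$ due to Cheng, Huang, Rong and Xu.
\begin{enumerate}
\item Locally sparse graphs, such as even-hole-free graphs and disk graphs, satisfy $h(G)=O(n/\log(\alpha+1))$. The proof is one weighted average.
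\item Every $K$-intersecting $2$-incomparable graph satisfies $h(G)\le n\sqrt{2K/\alpha}$. This implies their main theorem and covers circle graphs. The proof shows that many level sets of one potential function are hitting sets.
\end{enumerate}
A variant of the potential also proves their conjecture on interval filament graphs.

\medskip
\noindent{\it Key words and phrases\/}: hitting set, maximum independent set, circle graph, potential function

\smallskip
\noindent{\it AMS subject classifications\/}: 05C69
\end{abstract}

\section{Introduction}
\subsection{Overview}
An independent set of a graph $G$ is \emph{maximum} if no independent set is larger, and its size is then denoted by $\alpha(G)$. A set of vertices that meets every maximum independent set is a \emph{hitting set}, and $h(G)$ is the minimum size of such a set. The central problem on this parameter is due to Bollob\'as, Erd\H{o}s and Tuza.

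\begin{conj}[see \cite{CG}]\label{conj:BET}
For each fixed $c>0$, the $n$-vertex graphs with $\alpha(G)\ge cn$ satisfy $h(G)=o(n)$.
\end{conj}

Hajnal~\cite{Hajnal} proved that the sizes of the union and of the intersection of all maximum independent sets add up to at least $2\alpha(G)$. Hence $h(G)=1$ when $\alpha(G)>n/2$. Alon~\cite{Alon} constructed graphs with $\alpha(G)\ge n/4$ and $h(G)\ge\sqrt n/2$. Recently, Bai, Chang and Yan~\cite{BCY} reduced the conjecture to regular graphs of linear degree.

Cheng, Huang, Rong and Xu~\cite{CHRX} verified Conjecture~\ref{conj:BET} for even-hole-free graphs, disk graphs and circle graphs by means of two general theorems. Cheng and Xu~\cite{CX} verified it for graphs with no induced $K_{s,t}$. That result does not recover the bounds of~\cite{CHRX}, and it does not cover circle graphs. We know of no proofs of the two general theorems other than the original ones.

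\subsection{Our contributions}
We reprove both theorems, with no restriction on $\alpha=\alpha(G)$. The first concerns graphs in which any two maximum independent sets span few edges. Write $H_\alpha=\sum_{k=1}^{\alpha}1/k$.

\begin{theorem}\label{thm:sparse}
Let $s\ge1$, and let $G$ be an $n$-vertex graph in which $e(G[I\triangle J])\le s|I\triangle J|$ for all maximum independent sets $I,J$. Then $h(G)\le 2sn/H_\alpha$.
\end{theorem}

If $\alpha\ge n^{3/5}$, then $H_\alpha>\ln\alpha\ge\frac25\log_2n$. We thus obtain the bound $5sn/\log_2 n$, which \cite[Theorem~3.1]{CHRX} gives for linear $\alpha$ and large $n$. In the same way, the next statement implies \cite[Theorems~1.2 and~1.3]{CHRX}. Here a graph is \emph{even-hole-free} if it has no induced cycle of even length, and a \emph{disk graph} is an intersection graph of closed disks in the plane.

\begin{cor}\label{cor:sparse}
Even-hole-free graphs satisfy $h(G)\le 2n/H_\alpha$, and disk graphs satisfy $h(G)\le 10n/H_\alpha$.
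\end{cor}

The second theorem is the one that~\cite{CHRX} calls its main result. It is modelled on \emph{circle graphs}, the intersection graphs of chords of a circle. Its terminology is recalled in Definition~\ref{def:two}.

\begin{theorem}\label{thm:main}
Let $K\ge1$, and let $G$ be an $n$-vertex $K$-intersecting $2$-incomparable graph. Then
\[
h(G)\le n\sqrt{2K/\alpha}.
\]
In particular, every circle graph satisfies $h(G)\le 2n/\sqrt{\alpha}$.
\end{theorem}

The bound in \cite[Theorem~4.11]{CHRX} is $2\sqrt{(1-\beta)Kn/\beta}$, where $0<\beta<1$ is fixed, $\alpha\ge\beta n$, $n$ is large, and $K$ may depend on $n$. Theorem~\ref{thm:main} gives $\sqrt{2Kn/\beta}$, which is at most that bound whenever $\beta\le1/2$. For $\beta>1/2$ we already have $h(G)=1$ by Hajnal's inequality.

The original proof colours each vertex by the number of elements of a maximum independent set nested in it, and groups the colours into residue classes. Its main step \cite[Proposition~4.14]{CHRX} shows that these classes are hitting sets, by an induction that breaks the independent set into chains of two kinds and tracks its minimal elements. We keep two elementary ingredients of that proof, an exchange identity and a degree count \cite[Claims~4.12 and~4.13]{CHRX}. The main step, the residue classes and the tuning of parameters all disappear. In their place we use a potential which, on any maximum independent set, starts high, ends below zero, and cannot skip a non-negative value on the way.

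\medskip
\noindent{\bf Structure of this paper.}
Section~\ref{sec:warm} records one standard fact. Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse} and its corollary, and Section~\ref{sec:circle}, which is independent of it, proves Theorem~\ref{thm:main}. Section~\ref{sec:remarks} gives a further application of the potential.

\medskip
\noindent{\bf Notations.}
Graphs are finite and non-empty, and $\MIS$ is the family of maximum independent sets of $G$. The set $N[v]$ consists of $v$ and its neighbours, and $N[C]=\bigcup_{v\in C}N[v]$. We write $e(G)$ for the number of edges, $\triangle$ for symmetric difference, and $\log$ for $\log_2$.

\section{Warm-ups}\label{sec:warm}

\begin{prop}\label{prop:basic}
If $C$ is independent and $J\in\MIS$, then $|J\cap N[C]|\ge|C|$. In particular, $N[v]$ is a hitting set for every vertex $v$.
\end{prop}
\begin{proof}[Proof of Proposition~\ref{prop:basic}]
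The disjoint union of $C$ and $J\setminus N[C]$ is independent, so it has at most $|J|$ vertices.
\end{proof}

\section{Locally sparse graphs}\label{sec:sparse}
As in~\cite{CHRX}, the hitting set will have the form $N[C]\cap W$. There, $W$ is the union of a greedily chosen sequence of maximum independent sets. We define $W$ directly by a degree threshold and average over all thresholds. The idea of sorting vertices by their degree into one fixed maximum independent set appears in~\cite{CX}.

\subsection{A weighted average: Proof of Theorem~\ref{thm:sparse}}
Fix $I\in\MIS$ and put $d(v)=|N[v]\cap I|\ge1$. Every $J\in\MIS$ satisfies
\[
\sum_{v\in J}d(v)=|I\cap J|+e(G[I\triangle J])\le |I\cap J|+2s|J\setminus I|\le 2s\alpha .
\]
Hence, for $1\le k\le\alpha$, fewer than $k$ vertices of $J$ lie outside $W_k=\{v: d(v)\le 2s\alpha/k\}$. By Proposition~\ref{prop:basic}, $N[C]\cap W_k$ is therefore a hitting set for every $k$-subset $C$ of $I$. If $C$ is chosen uniformly at random, then $v\in N[C]$ with probability at most $kd(v)/\alpha$. Thus
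\[
\frac{h(G)}{k}\le\frac1\alpha\sum_{v\in W_k}d(v).
\]
Sum this over $k$. Each vertex $v$ lies in $W_k$ for at most $2s\alpha/d(v)$ values of $k$, so $h(G)H_\alpha\le 2sn$.\qed

\subsection{Even-hole-free graphs and disk graphs: Proof of Corollary~\ref{cor:sparse}}
We check the hypothesis as in~\cite{CHRX}. Let $I,J\in\MIS$. If $G$ is even-hole-free, then the bipartite graph $G[I\triangle J]$ is a forest, since a shortest cycle in it would be induced and even. So we may take $s=1$.

Now suppose that a disk with centre $o$ meets two disjoint disks that are at least as large, with centres $p,q$ and radii $r_p,r_q$. Then $|pq|>r_p+r_q\ge\max\{|op|,|oq|\}$, so $\angle poq>\pi/3$. Thus a disk meets at most five pairwise disjoint disks that are at least as large. Charging each edge of $G[I\triangle J]$ to an end of smallest radius shows that we may take $s=5$.\qed

\section{Circle graphs and $2$-incomparable graphs}\label{sec:circle}

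\begin{defn}[\cite{CHRX}]\label{def:two}
A graph $G$ with two strict partial orders $\sqsubset$ and $\prec$ on its vertices is \emph{$2$-incomparable} if the following hold.
\begin{enumerate}
\item[(A1)] Adjacent vertices are comparable in neither order, and distinct non-adjacent vertices are comparable in exactly one.
\item[(A2)] If $a\prec b$, $a'\sqsubseteq a$ and $b'\sqsubseteq b$, then $a'\prec b'$.
\end{enumerate}
It is \emph{$K$-intersecting} if no vertex has more than $K$ neighbours in any one $\prec$-chain.
\end{defn}

Condition (A1) combines the first three axioms of \cite[Definition~4.7]{CHRX}, and (A2) combines the last two.

For a circle graph, take chords with distinct ends and cut the circle open. The chords become intervals, and two of them are adjacent exactly when they meet and neither contains the other. Let $\sqsubset$ be strict containment, and let $a\prec b$ mean that $a$ lies entirely to the left of $b$. Then (A1) and (A2) hold. The members of a $\prec$-chain are disjoint, and each neighbour of an interval contains one of its two ends. So circle graphs are $2$-intersecting.

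\subsection{Many disjoint hitting sets}

\begin{lemma}\label{lem:levels}
Let $G$ be $2$-incomparable, and let $\ell$ be the largest size of a $\prec$-chain. Then $G$ has $m=\lfloor\alpha/\ell\rfloor$ pairwise disjoint hitting sets.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Add an isolated vertex $\infty$, with $v\sqsubset\infty$ for all $v\in V(G)$. This preserves (A1) and (A2), and simply adds $\infty$ to every maximum independent set. Let $D(x)=\{y:y\sqsubseteq x\}$. Let $\alpha_x$ and $\ell_x$ be the largest sizes of an independent set and of a $\prec$-chain in $D(x)$, and define
\[
f(x)=m\ell_x-\alpha_x .
\]
Note that $f(\infty)=m\ell-\alpha-1<0$. So it suffices to show that $f$ takes each value $j\in\{0,\dots,m-1\}$ on each maximum independent set $I$ of the enlarged graph.

If $x\in I$ and $z\in I\setminus D(x)$, then $x\sqsubset z$, $x\prec z$ or $z\prec x$. By transitivity or (A2), the same relation holds with any vertex of $D(x)$ in place of $x$, so $z$ has no neighbour in $D(x)$. We may therefore exchange $I\cap D(x)$ for any independent subset of $D(x)$, which gives
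\begin{equation}\label{eq:exchange}
|I\cap D(x)|=\alpha_x\qquad\text{for all }x\in I.
\end{equation}

Choose a $\sqsubset$-minimal $x\in I$ with $f(x)\le j$; one exists because $\infty\in I$. By (A1), the $\sqsubset$-maximal elements of $\{y\in I:y\sqsubset x\}$ form a chain $y_1\prec\dots\prec y_t$, where $t\ge0$. By (A2), all of $D(y_i)$ precedes all of $D(y_{i+1})$ in $\prec$. So these sets are disjoint, and $\prec$-chains in them can be concatenated. Together with~\eqref{eq:exchange}, this yields
\[
\alpha_x=1+\sum_{i=1}^t\alpha_{y_i}\qquad\text{and}\qquad \ell_x\ge\sum_{i=1}^t\ell_{y_i}.
\]
If $t=0$, then $f(x)\ge m-1\ge j$, since $\ell_x\ge1$. If $t\ge1$, then the minimality of $x$ gives
\[
f(x)\ge\sum_{i=1}^t f(y_i)-1\ge t(j+1)-1\ge j.
\]
In both cases $f(x)=j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $C$ be a largest $\prec$-chain and let $\ell=|C|$. As $C$ is independent, we have $\ell\le\alpha$, so Lemma~\ref{lem:levels} gives
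\[
h(G)\le\frac{n}{\lfloor\alpha/\ell\rfloor}\le\frac{2n\ell}{\alpha}.
\]
Every vertex lies in at most $K$ of the hitting sets $N[u]$ with $u\in C$, so also
\[
h(G)\le\frac{Kn}{\ell}.
\]
Multiplying the two bounds gives $h(G)^2\le 2Kn^2/\alpha$.\qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{Related ideas}
When $\ell=1$, the graph in Lemma~\ref{lem:levels} is the incomparability graph of $\sqsubset$, and the level sets of $f$ are the height levels of Mirsky~\cite{Mirsky}. Lucke and Ries~\cite{LR} use such levels to study transversals of maximum independent sets. Computing $\alpha_x$ from the vertices nested in $x$ goes back to the algorithms of Gavril~\cite{Gavril73,Gavril00}. The new ingredient here is the term $m\ell_x$. Although $\alpha_x$ jumps where several branches of $I$ merge, this term compensates for the jump.

\subsection{Interval filament graphs}
A \emph{filament} $x$ is the graph of a continuous non-negative function on a closed interval $P_x$ that vanishes at both ends. Intersection graphs of filaments are called \emph{interval filament graphs}~\cite{Gavril00}.

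Suppose that two filaments are disjoint but their intervals meet. Then one of them, say $y$, is strictly below the other, $x$, on $P_x\cap P_y$. So $P_y$ contains no end of $P_x$, and hence $P_y\subset P_x$. In this case write $y\sqsubset x$, and let $\prec$ be the left-to-right order on disjoint intervals. This makes the graph $2$-incomparable, but $K$ may be linear in $n$. Nevertheless, a similar potential proves \cite[Conjecture~4]{CHRX}. Nothing above depends on this extension.

\begin{theorem}\label{thm:filament}
For fixed $c>0$, every $n$-vertex interval filament graph with $\alpha\ge cn$ satisfies $h(G)=O(n\log\log n/\log n)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:filament}]
Let $n$ be large. Let $\lambda(x)$ be the number of the $2n$ interval ends, counted with multiplicity, that lie in $P_x$. Put $q=\log^3n$. By the pigeonhole principle, some power $k$ of $q$ with $1\le k\le\sqrt n$ is such that $M=\{x:k<\lambda(x)\le qk\}$ has size $O(n\log\log n/\log n)$. Let $S=\{x:\lambda(x)\le k\}$, and call $x$ \emph{long} if $\lambda(x)>qk$. Define $\infty$, $D(x)$ and $\alpha_x$ as in Lemma~\ref{lem:levels}, and set $\lambda(\infty)=2n$, so that $\infty$ is long.

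Each $v\in S$ has $|N[v]\cap S|\le2k$. Indeed, at most $k$ intervals have an end in $P_v$. Also, at most $k$ intervals from $S$ contain $P_v$, because the one starting furthest to the left contains the left ends of them all.

A \emph{cell} is a set $\{v\in S:v\sqsubset x,\ y\prec v,\ v\prec z\}$, where either or both of the last two conditions may be omitted. There are at most $(n+1)^3$ cells. Put $b=\lceil k\log^2n\rceil$. By random sampling and a union bound, some $R\subseteq S$ of size $O(n\log n/b)$ meets every cell of size at least $b$. Then $T=M\cup(N[R]\cap S)$ has size $O(n\log\log n/\log n)$. Define
\[
g(x)=\frac c4\lambda(x)-\alpha_x,\qquad m=\Big\lfloor\frac{cqk}{8b}\Big\rfloor=\Omega(\log n),
\]
and $B_j=\{x\in V(G):2bj\le g(x)<2b(j+1)\}$. One of $B_0,\dots,B_{m-1}$ has size at most $n/m$. So it suffices to show that every maximum independent set $I\ni\infty$ avoiding $T$ meets $B_j$, for each $0\le j<m$.

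Since $g(\infty)<0$, we can choose a $\sqsubset$-minimal long $x\in I$ with $g(x)<2b(j+1)$. Let $y_1\prec\dots\prec y_t$ be the $\sqsubset$-maximal elements among the long vertices of $I$ strictly below $x$. For $0\le i\le t$, let $Q_i$ be the cell $\{v\in S:v\sqsubset x,\ y_i\prec v\prec y_{i+1}\}$, omitting the conditions that involve $y_0$ or $y_{t+1}$.

A vertex $u\in I$ with $u\sqsubset x$ that lies in no $D(y_i)$ is not long. It therefore belongs to $S$, is not above any $y_i$, and so is $\prec$-comparable with every $y_i$. Hence the sets
\[
Q_0,\ D(y_1),\ Q_1,\ \dots,\ D(y_t),\ Q_t
\]
cover the vertices of $I$ strictly below $x$. By (A2), these sets are listed in $\prec$-increasing order, so no edge joins two of them. The remaining vertices of $I$ have no neighbour in $D(x)$. Thus, for $v\in Q_i$, the non-empty set $I\cap N[v]$ lies in $Q_i\subseteq S$, and $I\cap T=\emptyset$ forces $v\notin R$. It follows that $|Q_i|\le b-1$, and~\eqref{eq:exchange} gives
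\[
\alpha_x\le(t+1)b+\sum_{i=1}^t\alpha_{y_i}.
\]
If $t=0$, then $g(x)\ge cqk/4-b\ge 2bm-b\ge2bj$. If $t\ge1$, then $\lambda(x)\ge\sum_i\lambda(y_i)$ and the minimality of $x$ give $g(x)\ge\sum_i(g(y_i)-2b)\ge2bj$. In both cases $x\ne\infty$ and $x\in B_j$.
\end{proof}

\subsection{Some open problems}
We do not know whether circle graphs with linear independence number always have hitting sets of size $o(\sqrt n)$. Nor do we know whether the bound in Theorem~\ref{thm:filament} can be lowered to $O(n^{1-\varepsilon})$ for some $\varepsilon=\varepsilon(c)>0$.

\end{document}
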